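\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\PP{\mathbb{P}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\OO{\mathcal{O}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\Mb{\overline{M}}
\title{Maximal Rank of Multiplications in the Cohomology of $\PP^m\times\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A form of bidegree $(a,b)$ on $\PP^m\times\PP^n$ defines maps
$S^rV\otimes S^tW^*\to S^{r+a}V\otimes S^{t-b}W^*$. Giuffrida, Maggioni and Re asked whether these have maximal rank for a general form, and proved it for $m=n=1$. We show that the unrestricted answer is negative for every other pair $(m,n)$. If $a>n$ and $b>m$, or if $n\mid a$ and $m\mid b$, we prove maximal rank outside an explicit strip in the $(r,t)$-plane. The strip is empty for $m=n=1$, and in an infinite family of cases it is exactly the set where maximal rank fails. For $m=n$ we treat all bidegrees, with a strip whose relative width tends to zero as $a,b\to\infty$. For all $m,n$ we also prove maximal rank, with no exceptional strip, when $a/(r+1)$ or $b/(t-b+1)$ is large.
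\end{abstract}

\section{Introduction.}
Let $V$ and $W$ be complex vector spaces of dimensions $m+1$ and $n+1$, with $m,n\ge1$, and let $a,b\geq1$. A tensor in $S^aV\otimes S^bW$ acts on $S^rV\otimes S^tW^*$ by multiplying in the first factor and contracting in the second. The following question was raised in \cite{gmr}.

\begin{prob}\label{prob}
Let $r\ge0$ and $t\ge b$. For a general $\sigma\in S^aV\otimes S^bW$, does
\[\mu_\sigma:S^rV\otimes S^tW^*\longrightarrow S^{r+a}V\otimes S^{t-b}W^*\]
have maximal rank?
\end{prob}

There is an equivalent geometric formulation. On $Q=\PP^m\times\PP^n$ one has $S^rV\otimes S^tW^*=H^n\OO_Q(r,-t-n-1)$. If $X\subset Q$ is the hypersurface $\sigma=0$, then
\begin{equation}\label{eq:coh}
\begin{aligned}
\ker\mu_\sigma&=H^{n-1}\OO_X(r+a,b-t-n-1),\\
\operatorname{coker}\mu_\sigma&=H^{n}\OO_X(r+a,b-t-n-1),
\end{aligned}
\end{equation}
and this line bundle has no other cohomology. So the problem asks whether at most one of its cohomology groups is non-zero.

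The main theorem of \cite{gmr} gives an affirmative answer for $m=n=1$. For $m=n$ and $a=b$ the answer is also affirmative, by means of the form $(\sum x_iy_i)^a$; see \cite{re}. Burr \cite{bu} used the same form to prove that very general hypersurfaces of bidegree $(a,a)$ in $\PP^n\times\PP^n$ are asymptotically pure, as evidence for a conjecture of Bogomolov. Ottem \cite{ot} found the nef and pseudoeffective cones of very general hypersurfaces of $\PP^1\times\PP^n$, which is an asymptotic form of the problem for $m=1$. For $t=b$ the question is about ideals of general forms and belongs to Fr\"oberg's conjecture \cite{fr,ne,bdl}. Our concern is with arbitrary $t$.

In this paper we study Problem \ref{prob} for all $m$ and $n$. As stated, it has a negative answer whenever $(m,n)\ne(1,1)$, so one has to locate the failures. Theorem \ref{thm:strip} confines them to a strip. It reduces to the theorem of \cite{gmr} for $m=n=1$, and it is optimal for $n=1$, $b=m$. Theorem \ref{thm:square} narrows the strip when $m=n$. Theorem \ref{thm:exact} proves maximal rank inside the strip when $r$ is small compared with $a$, or $t-b$ is small compared with $b$. As consequences, we obtain in every $\PP^m\times\PP^n$ a bidegree for which the answer is affirmative for all $r,t$, and we extend Burr's theorem to all bidegrees in $\PP^n\times\PP^n$ and to all large bidegrees in $\PP^m\times\PP^n$.

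We do not decide the remaining pairs $(r,t)$ in the strip. In particular, we leave open whether maximal rank holds for all $r,t$ once both $a$ and $b$ are large in terms of $m,n$.

\section{The problem for arbitrary $m,n$. Statements and first reductions.}
Put $S=\C[x_0,\dots,x_m,y_0,\dots,y_n]$, so that $S_{a,b}=S^aV\otimes S^bW$. Put $M_{r,t}=S^rV\otimes S^tW^*$ and $M=\bigoplus M_{r,t}$. The $S$-module $M$ has the basis $[p,q]=x^p\otimes(y^q)^*$, with $p\in\N^{m+1}$, $q\in\N^{n+1}$, and
\begin{equation}\label{eq:act}
x^uy^v\,[p,q]=[p+u,q-v],
\end{equation}
which is read as $0$ if $q-v$ has a negative entry. We write $|p|=\sum p_i$ and set $s=t-b\geq0$. We denote by
\[\mu:M_{r,s+b}\to M_{r+a,s}\]
the map $\mu_\sigma$ for a general $\sigma$. The open set of such $\sigma$ may depend on $(r,s)$; a very general $\sigma$ serves for all $(r,s)$ at once.

\begin{thm}\label{thm:strip}
Assume either that $a>n$ and $b>m$, and put $\varepsilon=0$, or that $n\mid a$ and $m\mid b$, and put $\varepsilon=1$. Then
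\[\begin{array}{lll}
\mu\text{ is injective}&\text{if}& nb(r+a+1)\le ma(s+n)+\varepsilon ab,\\
\mu\text{ is surjective}&\text{if}& ma(s+b+1)\le nb(r+m)+\varepsilon ab.
\end{array}\]
In particular, in each chain $\cdots\to M_{r,t}\to M_{r+a,t-b}\to M_{r+2a,t-2b}\to\cdots$ of multiplications by a general $\sigma$, at most one map fails to have maximal rank.
\end{thm}

For $m=n=1$ the two conditions read $b(r+1)\le a(s+1)$ and $a(s+1)\le b(r+1)$, and one of them always holds. For $m=n>1$ they leave out roughly the strip $|r/a-s/b|<1$, which the next theorem shrinks.

\begin{thm}\label{thm:square}
Let $m=n$, and let $a,b\geq1$ be arbitrary.

{\rm(i)} Write $(a,b)=g(c,d)$ with $g=\gcd(a,b)$. Then $\mu$ is injective if $\frac rc-\frac sd<\frac{n+1}d-n$, and surjective if $\frac sd-\frac rc<\frac{n+1}c-n$. In particular it has maximal rank if $|r/a-s/b|\ge n/g$.

{\rm(ii)} Let $N=\lfloor\sqrt{\min(a,b)}\rfloor$ and assume $N\ge20n^2$. Then $\mu$ is injective if $r/a-s/b\le-9n^2/N$, and surjective if $r/a-s/b\ge9n^2/N$.
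\end{thm}

\begin{thm}\label{thm:exact}
For all $m,n$ there is a constant $C$ such that $\mu$ has maximal rank whenever
\[a\ge C(r+1)\qquad\text{or}\qquad b\ge C(s+1).\]
One can take $C=\kappa^{2\nu+1}$, where $\nu=\max(m,n)$ and $\kappa=(2\nu)^\nu(\nu+2)^{\nu+1}$.
\end{thm}

Note that the condition $b\ge C(s+1)$ puts no restriction on $a$ and $r$. We have not tried to optimize $C$.

\subsection{Duality}
The transpose of $\mu_\sigma$ is the multiplication by $\sigma$ from $S^sW\otimes S^{r+a}V^*$ to $S^{s+b}W\otimes S^rV^*$. Hence the exchange
\[(m,a,r)\longleftrightarrow(n,b,s)\]
interchanges injectivity and surjectivity. The hypotheses of the three theorems are invariant under it. Since injectivity is an open condition, for Theorems \ref{thm:strip} and \ref{thm:square} it suffices to find one $\sigma$ with $\mu_\sigma$ injective, for each $(r,s)$ in the stated range.

The last sentence of Theorem \ref{thm:strip} follows from the two inequalities. Indeed, the pairs they omit have $\delta=nb(r+m)-ma(s+n)$ in an open interval of length at most $(m+n)ab$, and each step of the chain increases $\delta$ by $(m+n)ab$.

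\subsection{Counterexamples and consequences}
\begin{rmk}\label{rmk}
(1) \emph{Problem \ref{prob} has a negative answer for every $(m,n)\neq(1,1)$.} By duality let $m\ge n$, so $m\geq2$. Take $b=1$, $s=0$ and $r=a$. Then $\mu$ is the map $(g_j)\mapsto\sum_{j=0}^n f_jg_j$, where the $f_j$ are general forms of degree $a$. The Koszul relations lie in its kernel. The $f_j$ are a regular sequence, so the cokernel is non-zero if $m>n$, and also if $m=n$ and $2a\le(m+1)(a-1)$, for instance if $a\ge3$. In particular, the case $a=b$ announced in \cite{gmr} does not hold in general when $m\ne n$.

(2) \emph{The inequalities of Theorem \ref{thm:strip} are sharp for $n=1$, $b=m$.} Put $R=\C[x_0,\dots,x_m]$. As $r$ varies, the maps $\mu$ are the graded pieces of a map $R(-a)^{s+m+1}\to R^{s+1}$. The rows of its matrix are the shifts of a vector $(f_0,\dots,f_m)$ of general forms. The cokernel has finite length, so the Buchsbaum--Rim complex \cite[A2.6]{ei} is its minimal resolution. Hence $\ker\mu\neq0$ exactly for $r\ge a(s+1)$, and $\operatorname{coker}\mu\ne0$ exactly for $r+a\le a(s+m+1)-m-1$. Maximal rank therefore fails exactly for
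\[a(s+1)\le r<a(s+m)-m,\]
and these are precisely the values omitted by Theorem \ref{thm:strip}.

(3) \emph{The hypothesis $b>m$ cannot be weakened to $b\geq m$.} Let $m=b=1$ and $n\nmid a$. The cokernel $\E$ of $\sigma:\OO_{\PP^1}(-a)\to W\otimes\OO_{\PP^1}$ has rank $n$ and degree $a$, so it has line bundle summands of degrees $e_1<e_2$. The kernel and cokernel of $\mu$ are $H^0$ and $H^1$ of $(S^{s+1}\E)^*(r)$. Both are non-zero in the whole sector $(s+1)e_1\le r\le(s+1)e_2-2$.
\end{rmk}

\begin{cor}
Problem \ref{prob} has an affirmative answer for all $r$ and $t$ in the following cases and in their duals:
{\rm(a)} $(a,b)=(n,m)$, with $m,n$ arbitrary;
{\rm(b)} $m=2$ and $(a,b)=(2n,2)$;
{\rm(c)} $m=n=2$ and $b=2a$.
\end{cor}
\begin{proof}
In (a), Theorem \ref{thm:strip} gives injectivity for $r\le s$ and surjectivity for $r\ge s$. In (b), it gives them for $r\le2s+1$ and $r\ge2s+2$. In (c), Theorem \ref{thm:square}(i) gives them for $2r\le s-2$ and $2r\ge s-1$.
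\end{proof}

For a divisor $D$ on $X$ put $\hat h^i(D)=\limsup_k\, (\dim X)!\,h^i(kD)/k^{\dim X}$. The variety $X$ is called \emph{asymptotically pure} if for every $D$ at most one $\hat h^i(D)$ is non-zero \cite{bu}.

\begin{cor}
Let $m+n\ge4$. Assume that $m=n$, or that $(a,b)$ is as in Theorem \ref{thm:strip}. Then a very general hypersurface $X\subset\PP^m\times\PP^n$ of bidegree $(a,b)$ is asymptotically pure.
\end{cor}
\begin{proof}
By the Lefschetz theorem every line bundle on $X$ is restricted from $Q$. Let $D=(h,-k)$ with $h,k>0$ and $nbh\ne mak$. By \eqref{eq:coh} and Theorems \ref{thm:strip} and \ref{thm:square}(i), all large multiples of $D$ have cohomology only in one fixed degree. The classes $(-h,k)$ are symmetric, and ample and anti-ample classes are clear. Only finitely many rays remain, and they are handled by the continuity of the functions $\hat h^i$ on $N^1(X)_{\mathbb R}$ \cite{ku}.
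\end{proof}

\section{Two special classes of hypersurfaces. Proof of Theorem \ref{thm:strip}.}
\subsection{Norms of curves on $\PP^1\times\PP^1$}
Let $a=nc$ and $b=md$. We use the main theorem of \cite{gmr}: for a general form $F$ of type $(c,d)$ on $\PP^1\times\PP^1$, and for $i\ge0$, $k\geq d$, the map
\begin{equation}\label{eq:curve}
F:H^1\OO(i,-k-2)\to H^1\OO(i+c,-k+d-2)
\end{equation}
has maximal rank. Comparing dimensions, it is injective if $d(i+1)\le c(k-d+1)$.

Consider the quotient map $\pi:(\PP^1)^m\times(\PP^1)^n\to Q$ by the product of the two symmetric groups, and write $(z_1,\dots,z_m,w_1,\dots,w_n)$ for a point of its source. The product $\prod_{i,j}F(z_i,w_j)$ is symmetric, of degree $a$ in each $z_i$ and of degree $b$ in each $w_j$. So it equals $\pi^*\sigma$ for some $\sigma\in S_{a,b}$. Since $\OO_Q$ is a direct summand of $\pi_*\OO$, the map $\pi^*$ is injective on cohomology. It is therefore enough to show that $\pi^*\sigma$ is injective on
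\[H^n\big(\pi^*\OO_Q(r,-s-b-n-1)\big)=H^0\OO_{\PP^1}(r)^{\otimes m}\otimes H^1\OO_{\PP^1}(-s-b-n-1)^{\otimes n}.\]
Multiply by the $mn$ factors one at a time. By the K\"unneth formula, each step is the tensor product of an identity with a map \eqref{eq:curve} in which $i\le r+a-c$ and $k-d\ge s+n-1$. So all the steps are injective if
\[d(r+a-c+1)\le c(s+n).\]
Multiplied by $mn$, this is the first inequality of Theorem \ref{thm:strip} with $\varepsilon=1$.

\subsection{Resultants on an elliptic curve}
Now let $a>n$ and $b>m$. Semistable bundles on an elliptic curve were used by Ottem \cite{ot} to construct special hypersurfaces of $\PP^1\times\PP^n$. We use two such bundles, and a Sylvester matrix for the associated resultant (compare \cite{es}).

Let $\Gamma$ be an elliptic curve. By \cite{at} it carries semistable bundles $\E$, of rank $m$ and degree $b$, and $\F$, of rank $n$ and degree $a$. Their slopes exceed $1$, so they are globally generated, and hence generated by $m+1$ and $n+1$ general sections respectively. With $\alpha=\det\E$ and $\beta=\det\F$ we get exact sequences
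\[0\to\alpha^{-1}\xrightarrow{\ \mathsf x\ }V\otimes\OO_\Gamma\to\E\to0,\qquad
0\to\beta^{-1}\xrightarrow{\ \mathsf y\ }W\otimes\OO_\Gamma\to\F\to0 .\]
Fix a non-trivial line bundle $L$ of degree $0$ on $\Gamma$. The maps $\mathsf x$ and $\mathsf y$ induce
\[H^1(L\alpha^{-1}\beta^{-1})\longrightarrow \big(H^1(L\beta^{-1})\otimes V\big)\oplus\big(H^1(L\alpha^{-1})\otimes W\big).\]
This is a square matrix $\Phi$ of size $a+b$, with $a$ rows linear in $x$ and $b$ rows linear in $y$. We take $\sigma=\det\Phi\in S_{a,b}$.

\begin{lm}\label{lm:phi}
Let $i,k\ge0$ and $nb(i+1)<ma(k+n)$. Then the map
$\Phi:M_{i,k}^{\oplus(a+b)}\to M_{i+1,k}^{\oplus a}\oplus M_{i,k-1}^{\oplus b}$ is injective.
\end{lm}
\begin{proof}
Taking symmetric powers, and dualizing in the second case, gives exact sequences
\begin{gather*}
0\to\alpha^{-1}\otimes S^iV\to\OO_\Gamma\otimes S^{i+1}V\to S^{i+1}\E\to0,\\
0\to(S^k\F\otimes\beta)^*\to\beta^{-1}\otimes S^kW^*\to\OO_\Gamma\otimes S^{k-1}W^*\to0 .
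\end{gather*}
Tensor the two maps between split bundles with each other and with $L$. The result is a complex
\[L\alpha^{-1}\beta^{-1}\otimes M_{i,k}\to (L\beta^{-1}\otimes M_{i+1,k})\oplus (L\alpha^{-1}\otimes M_{i,k-1})\to L\otimes M_{i+1,k-1}\]
whose only cohomology sheaf is $\mathcal G=L\otimes S^{i+1}\E\otimes(S^k\F\otimes\beta)^*$, in the middle. No term has global sections, and the first arrow induces $\Phi$ on $H^1$. The hypercohomology spectral sequence then gives $\ker\Phi=H^0(\mathcal G)$. In characteristic zero, symmetric powers and tensor products of semistable bundles on a curve are semistable \cite[6.4]{la}. Thus $\mathcal G$ is semistable of slope $(i+1)b/m-(k+n)a/n<0$, and it has no sections.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:strip}]
Assume $nb(r+a+1)\le ma(s+n)$, and suppose that $\sigma\xi=0$ with $0\ne\xi\in M_{r,s+b}$. We follow the proof of McCoy's theorem on zero divisors \cite{mc}. Let $\ell$ be the largest size of a minor of $\Phi$ that does not annihilate $\xi$, the minor of size $0$ being $1$. Then $\ell<a+b$. Choose such a minor, and suppose it uses $a'$ rows of the first kind and $b'$ of the second.

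Add one column to it. Let $v\in S^{a+b}$ be the vector of signed maximal minors of the resulting $\ell\times(\ell+1)$ matrix, completed by zeros. All entries of $v$ have bidegree $(a',b')$, and $v\xi\ne0$. Each entry of $\Phi v$ is zero or, up to sign, a minor of size $\ell+1$. Hence $\Phi(v\xi)=0$.

Now $v\xi\in M_{i,k}^{\oplus(a+b)}$ with $i=r+a'\le r+a$ and $k=s+b-b'\ge s$. One of these inequalities is strict, because $a'+b'<a+b$. So $nb(i+1)<ma(k+n)$, contradicting Lemma \ref{lm:phi}.
\end{proof}

\section{The case $m=n$. Proof of Theorem \ref{thm:square}.}
\subsection{Chains and weights}
Suppose that a vector space has a basis made of finite chains $e_0\mapsto e_1\mapsto\dots\mapsto e_k\mapsto0$ for an operator $\theta$. Define the \emph{weight} of a basis vector as the number of its predecessors minus the number of its successors. Each chain is an irreducible $\mathfrak{sl}_2$-module with these weights and with raising operator $\theta$. On a tensor product of such spaces, the sum of the operators is again the raising operator of a direct sum of finite-dimensional $\mathfrak{sl}_2$-modules, and the weights add. We obtain the following standard fact (see \cite{wa}):
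\begin{equation}\label{eq:sl2}
\begin{minipage}{0.82\textwidth}
the $j$-th power of the sum of the operators is injective on the span of the products of basis vectors whose total weight is less than $1-j$.
\end{minipage}
\end{equation}

Put $\rho_{c,d}=\sum_{i=0}^nx_i^cy_i^d$. The module $M$ is the tensor product of the $n+1$ modules with bases $[p_i,q_i]$, and $x_i^cy_i^d$ splits the $i$-th basis into chains. The total weight of $[p,q]$ is $\sum\lfloor p_i/c\rfloor-\sum\lfloor q_i/d\rfloor$.

\begin{proof}[Proof of Theorem \ref{thm:square}(i)]
On $M_{r,s+b}$ this weight is at most
\[\frac rc-\frac{s+b-(n+1)(d-1)}{d}=\frac rc-\frac sd-g+n+1-\frac{n+1}d,\]
which is less than $1-g$ by hypothesis. By \eqref{eq:sl2}, $\sigma=\rho_{c,d}^{\,g}$ is injective on $M_{r,s+b}$.
\end{proof}

\subsection{Reduction to a finite module}
Let
\[\Mb=\C[x]/(x_0^a,\dots,x_n^a)\otimes\big(\C[y]/(y_0^b,\dots,y_n^b)\big)^*.\]
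Its basis consists of the $[p,q]$ with all $p_i<a$ and all $q_i<b$. The ring $S$ acts by \eqref{eq:act}, the result being zero if it is not in this basis. We call $|p|/a-|q|/b$ the \emph{height} of $[p,q]$ and of its bihomogeneous component.

The next proposition reduces the infinitely many pairs $(r,s)$ to a question about $\Mb$. Its proof is related to the treatment of the Lefschetz property for free extensions in \cite{hw}.

\begin{prop}\label{prop:red}
Let $\eta>0$ and $G\in S_{a,b}$. Assume that, for each $j\ge1$, the power $G^j$ is injective on every component of $\Mb$ of height at most $-j-\eta$. Then $\mu$ is injective whenever $r/a-s/b\le-\eta$.
\end{prop}
\begin{proof}
Divide entrywise with remainder: $p=ap'+p''$ and $q=bq'+q''$. The rule $[p,q]\mapsto[p',q']\otimes[p'',q'']$ identifies $M$ with $M\otimes\Mb$ as a vector space. Put $\phi[p,q]=|p'|-|q'|$.

The form $\rho_{a,b}$ acts as $\rho_{1,1}\otimes1$ and raises $\phi$ by $2$. A monomial never lowers $\phi$. It sends $[p,q]$ to a basis vector with the same $\phi$ exactly when there is no carry in $p$ and no borrow in $q$, that is, when it does not kill $[p'',q'']$ in $\Mb$. Let $D_z$, for $z\in\C^*$, multiply each basis vector by $z^{\phi}$. Then, as maps $M_{r,s+b}\to M_{r+a,s}$,
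\[\lim_{z\to0}\ z^{-2}D_z\,(\rho_{a,b}+z^2G)\,D_z^{-1}=\rho_{1,1}\otimes1+1\otimes G .\]
It suffices to show that this limit is injective.

Choose a Jordan basis for $G$ on $\Mb$ consisting of bihomogeneous vectors. The first vector of a chain of length $j$ has weight $1-j$. It is killed by $G^j$, so its height $h$ exceeds $-j-\eta$. Hence its weight is less than $h+1+\eta$. Weight and height both increase by $2$ along a chain, so this inequality holds for every vector of the Jordan basis.

The space $M_{r,s+b}$ is spanned by products $[p',q']\otimes e$, where $e$ is a Jordan basis vector of height $h$ and $|p'|-|q'|+h=r/a-(s+b)/b$. The total weight of such a product is less than
\[|p'|-|q'|+h+1+\eta=r/a-s/b+\eta\le0 .\]
Now apply \eqref{eq:sl2} with $j=1$.
\end{proof}

\subsection{Construction of $G$}
\begin{lm}\label{lm:box}
Let $c,d\geq1$ be integers such that $a/c$ and $b/d$ both lie in $[\gamma,\gamma+\Delta]$, with $\gamma>0$. Then $\rho_{c,d}^{\,j}$ is injective on each component of $\Mb$ whose height $h$ satisfies
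\[\gamma h+(n+1)(\Delta+1)\le1-j.\]
\end{lm}
\begin{proof}
The module $\Mb$ is also a tensor product of $n+1$ factors. In the $i$-th factor, $[p_i,q_i]$ has
$\min(\lfloor p_i/c\rfloor,\lfloor(b-1-q_i)/d\rfloor)$ predecessors and
$\min(\lfloor q_i/d\rfloor,\lfloor(a-1-p_i)/c\rfloor)$ successors under $x_i^cy_i^d$. Its weight is therefore less than
\[\max\Big(\frac{p_i}c-\frac{q_i}d,\ \frac{b-q_i}d-\frac{a-p_i}c\Big)+1\ \le\ \gamma\Big(\frac{p_i}a-\frac{q_i}b\Big)+\Delta+1 .\]
Sum over $i$ and use \eqref{eq:sl2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}(ii)]
Put $c=\lfloor a/N\rfloor$ and $d=\lfloor b/N\rfloor$. Since $c,d\ge N$, both $a/c$ and $b/d$ lie in $[N,N+1]$. Put
\[\ell=2n+2,\qquad k=N-\ell,\qquad (c',d')=(a,b)-k(c,d).\]
Then $c'/a$ and $d'/b$ lie in $[\ell/N,(\ell+1)/N]$. We claim that $G=\rho_{c,d}^{\,k}\,\rho_{c',d'}$ satisfies the hypothesis of Proposition \ref{prop:red} with $\eta=9n^2/N$.

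Consider a non-zero component of height $h\le-j-\eta$. All heights exceed $-n-1$, so $j\le n$. Apply Lemma \ref{lm:box} to $(c',d')$, with $\gamma=N/(\ell+1)$ and $\Delta=\gamma/\ell$. Since $N\ge20n^2\geq\ell(\ell+1)$, we have $\gamma\ge2n+2$, and so
\[\gamma h+(n+1)(\Delta+1)\le-\gamma j+\gamma/2+n+1\le1-j .\]
Thus $\rho_{c',d'}^{\,j}$ is injective on our component. It maps it to a component of height $h'\le h+2j(\ell+1)/N$.

Next apply the lemma to $(c,d)$, with $\gamma=N$ and $\Delta=1$. We have
\[Nh'+2(n+1)\le-jN-9n^2+2j(\ell+1)+2n+2\le1-jk,\]
because $j(\ell+2)+2n+1\le2n^2+6n+1\le9n^2$. So $\rho_{c,d}^{\,jk}$ is injective on the second component, and $G^j$ is injective on the first.
\end{proof}

\section{Inside the strip. Proof of Theorem \ref{thm:exact}.}
\subsection{An infinitesimal criterion}
As in \cite{gmr}, we deform a special form that need not itself give maximal rank. The criterion below rests on the usual description of the tangent space to a determinantal variety.

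\begin{lm}\label{lm:crit}
Assume that some $\sigma_0\in S_{a,b}$ has the following property. For every non-zero $\xi\in\ker\mu_{\sigma_0}$, and every non-zero linear form $\lambda$ on $M_{r+a,s}$ that vanishes on the image of $\mu_{\sigma_0}$, there is $\tau\in S_{a,b}$ with $\lambda(\tau\xi)\ne0$. Then $\mu$ has maximal rank.
\end{lm}
\begin{proof}
The triples $(\sigma,[\xi],[\lambda])$ with $\sigma\xi=0$, $\lambda\circ\mu_\sigma=0$ and $\lambda(S_{a,b}\xi)=0$ form a closed subset of the product of $S_{a,b}$ with two projective spaces. Its image in $S_{a,b}$ is closed and misses $\sigma_0$. So we can choose $\sigma$ outside this image such that $\mu_\sigma$ has the largest rank occurring in $S_{a,b}$.

If $\mu_\sigma$ is neither injective nor surjective, we find $\xi\in\ker\mu_\sigma$ and $\tau$ with $\tau\xi\notin\operatorname{im}\mu_\sigma$. Let $U$ be a complement of $\ker\mu_\sigma$. For small $z\ne0$ the form $\sigma+z\tau$ is injective on $U\oplus\C\xi$. It thus has larger rank than $\sigma$, a contradiction.
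\end{proof}

\subsection{Coverings and packings}
Let $\Sigma_k=\{p\in\N^{m+1}:|p|=k\}$. The \emph{tile} of $u\in\Sigma_a$ is the subset $u+\Sigma_r$ of $\Sigma_{r+a}$. We call $p\in\Sigma_{r+a}$ \emph{inner} if all its entries are at least $r$. Put $A=\lfloor a/(r+1)\rfloor+1$.

\begin{lm}\label{lm:tiles}
There are subsets $\mathcal C,\mathcal B\subset\Sigma_a$ and, if $A\ge4m+4$, a subset $\mathcal P\subset\Sigma_a$, with these properties.

{\rm1)} The tiles of $\mathcal C$ cover $\Sigma_{r+a}$, and $|\mathcal C|\le(m+2)^{m+1}A^m$.

{\rm2)} The tiles of $\mathcal B$ cover all non-inner points, and $|\mathcal B|\le(m+2)^{m+1}A^{m-1}$.

{\rm3)} The tiles of $\mathcal P$ are disjoint from each other and from the tiles of $\mathcal B$, and $|\mathcal P|\ge(A/2m)^m$.
\end{lm}
\begin{proof}
Put $h=\lceil(r+1)/(m+1)\rceil$ and $e=\lceil a/h\rceil$. Then $(m+1)(h-1)\le r$ and $e+1\le(m+2)A$. For each $z\in\Sigma_e$ fix $u(z)\in\Sigma_a$ with $u(z)\le hz$ entrywise.

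If $p\in\Sigma_{r+a}$, then $\sum\lfloor p_i/h\rfloor\ge a/h$. So $hz\le p$ for some $z\in\Sigma_e$, and $p$ lies in the tile of $u(z)$. Since $|\Sigma_e|\le(e+1)^m$, the set $\mathcal C$ of all the $u(z)$ satisfies 1).

Let $\mathcal B$ consist of the $u(z)$ for which $hz$ has an entry less than $r$. By the previous paragraph its tiles cover the non-inner points. Such a $z$ has an entry at most $m$, so $|\mathcal B|\le(m+1)^2(e+1)^{m-1}$. This proves 2). Note that every point of a tile of $\mathcal B$ has an entry less than $2r$.

Finally put $f=\lfloor(A-3)/m\rfloor-1$, so that $f\geq(A-2m-2)/m\ge A/2m$. Let $\mathcal P$ consist of the $f^m$ points $u$ with $u_i/(r+1)\in\{2,\dots,f+1\}$ for $1\le i\le m$ and $u_0=a-\sum_{i\geq1}u_i$. We have $u_0\ge(r+1)(A-1-m(f+1))\ge2(r+1)$. So all entries of $u$ exceed $2r$, and its tile misses those of $\mathcal B$. Two points of $\mathcal P$ differ by more than $r$ in some entry, so their tiles are disjoint.
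\end{proof}

We use the same terminology for $(n,b,s)$ in place of $(m,a,r)$. We write $B=\lfloor b/(s+1)\rfloor+1$, and $\mathcal C',\mathcal B',\mathcal P'$ for the corresponding sets.

\begin{lm}\label{lm:special}
{\rm1)} If $|\mathcal P|\ge|\mathcal C'|$, then $\mu$ is injective.

{\rm2)} If $|\mathcal P|\ge|\mathcal B'|$ and $|\mathcal P'|\ge|\mathcal B|$, then $\mu$ has maximal rank.
\end{lm}
\begin{proof}
1) Choose an injection $\iota:\mathcal C'\to\mathcal P$ and put $\sigma=\sum_{v\in\mathcal C'}x^{\iota(v)}y^v$. Let $\xi=\sum\xi_{p,q}[p,q]\in M_{r,s+b}$. The tile of $\iota(v)$ meets no other tile of $\mathcal P$. Hence, for $|p|=r$ and $|q'|=s$, the coefficient of $[p+\iota(v),q']$ in $\sigma\xi$ is $\xi_{p,q'+v}$. Every $q$ has the form $q'+v$ with $v\in\mathcal C'$, so $\sigma\xi=0$ forces $\xi=0$.

2) Choose injections $\iota:\mathcal B'\to\mathcal P$ and $\iota':\mathcal B\to\mathcal P'$, and put
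\[\sigma_0=\sum_{v\in\mathcal B'}x^{\iota(v)}y^v+\sum_{u\in\mathcal B}x^uy^{\iota'(u)} .\]
We verify the hypothesis of Lemma \ref{lm:crit}. Let $\xi$ and $\lambda$ be as there. The tile of $\iota(v)$ misses the tiles of the $x$-exponents of all the other terms of $\sigma_0$. So the argument of 1) shows that $\xi_{p,q}=0$ unless $q$ is inner. Likewise, for $u\in\mathcal B$, $|p|=r$ and $|q'|=s$ we have
\[\sigma_0\,[p,q'+\iota'(u)]=[p+u,q'] .\]
Hence $\lambda[p',q']=0$ unless $p'$ is inner.

Order the basis vectors $[p,q]$ by the lexicographic order of $(p,-q)$. Multiplication by a monomial preserves this order on the vectors that it does not kill. Let $[p,q]$ be the largest vector with $\xi_{p,q}\ne0$, and let $[p',q']$ be the smallest with $\lambda[p',q']\ne0$. Since $p'$ and $q$ are inner, $p'_i\ge r\ge p_i$ and $q_j\ge s\ge q'_j$ for all $i,j$. So $\tau=x^{p'-p}y^{q-q'}$ is a monomial of $S_{a,b}$. All terms of $\tau\xi$ other than $\xi_{p,q}[p',q']$ are smaller than $[p',q']$, and therefore
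\[\lambda(\tau\xi)=\xi_{p,q}\,\lambda[p',q']\ne0 .\qedhere\]
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:exact}]
By duality we may assume $a\ge C(r+1)$, so that $A>\kappa^{2\nu+1}$. Note that $\kappa\ge4\nu+4$.

If $A^m\ge\kappa B^n$, then Lemma \ref{lm:tiles} gives $|\mathcal P|\ge|\mathcal C'|$, and $\mu$ is injective. Otherwise $B^n>A^m/\kappa>\kappa^{2\nu}$, so $B>\kappa^2$ and $\mathcal P'$ is defined. If now $B^n\ge\kappa A^m$, then $|\mathcal P'|\ge|\mathcal C|$, and $\mu$ is surjective by duality. In the remaining case
\[A^m>B^n/\kappa\ge\kappa B^{n-1},\qquad B^n>A^m/\kappa\ge\kappa A^{m-1}.\]
Hence $|\mathcal P|\ge|\mathcal B'|$ and $|\mathcal P'|\ge|\mathcal B|$, and part 2) of Lemma \ref{lm:special} applies.
\end{proof}

\end{document}
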